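# A Short Proof of the Quantum Pieri and Giambelli Formulas for Partial Flag Varieties

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this note is to derive the quantum Schubert calculus of all the varieties $SL_n(\mathbb C)/P$ from one dimension count and one lemma of linear algebra.

Fix $0=n_0<n_1<\dots<n_k<n_{k+1}=n$. Let $F$ be the variety of flags of quotients, of ranks $n_k>\dots>n_1$, of an $n$-dimensional complex vector space $V$, and let $Q_j$ be the universal quotient of rank $n_j$. The Schubert classes $[\Omega_w]$ form a basis of $H^*(F)=H^*(F,\mathbb Z)$, indexed by the set $S$ of permutations with descents in $\{n_1,\dots,n_k\}$. The *special* ones are
$$c_i(Q_j)=[\Omega_{\alpha_{i,j}}],\qquad \alpha_{i,j}=s_{n_j-i+1}\cdots s_{n_j},$$
where $s_r=(r,r+1)$.

The small quantum ring $QH^*(F)$ deforms $H^*(F)$ over $\mathbb Z[q_1,\dots,q_k]$. Its presentation was found by Astashkevich–Sadov [AS] and Kim [Kim]. Bertram [Be] developed its Schubert calculus for Grassmannians, and Fomin, Gelfand and Postnikov [FGP] obtained the Giambelli formula for complete flags. For arbitrary $F$, the two formulas below are due to Ciocan-Fontanine [C-F].

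For $\alpha=s_{r-i+1}\cdots s_r$, write $u\xrightarrow{\alpha}u'$ if $u'=ut_1\cdots t_i$, where each $t_c$ transposes a number $\le r$ with a number $>r$, the $i$ smaller numbers are distinct, and $\ell(ut_1\cdots t_c)=\ell(u)+c$ for all $c$. For $i=0$ this means $u'=u$. Given integers
$$1\le h_1<\dots<h_m\le j\le l_m<\dots<l_1\le k,\tag{0.1}$$
put $\gamma_{h,l}=s_{n_h}\cdots s_{n_{l+1}-1}$ and $\delta_{h,l}=s_{n_l-1}\cdots s_{n_{h-1}+1}$, and set
$$\gamma_{\mathbf{hl}}=\gamma_{h_m,l_m}\cdots\gamma_{h_1,l_1},\qquad 
\delta_{\mathbf{hl}}=\delta_{h_1,l_1}\cdots\delta_{h_m,l_m},\qquad 
q_{\mathbf{hl}}=\prod_{c=1}^m q_{h_c}q_{h_c+1}\cdots q_{l_c}.$$

**Quantum Pieri formula.** *For $1\le j\le k$, $1\le i\le n_j$ and $w\in S$,*
$$[\Omega_{\alpha_{i,j}}]*[\Omega_w]=\sum_{w\xrightarrow{\alpha_{i,j}}w'}[\Omega_{w'}]+\sum_{\mathbf h,\mathbf l}q_{\mathbf{hl}}\sum_{w''}[\Omega_{w''\delta_{\mathbf{hl}}}].$$
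*Here $\mathbf h,\mathbf l$ run over the collections (0.1) with $1\le m\le i$ and*
$$\ell(w\gamma_{\mathbf{hl}})=\ell(w)-\sum_c(n_{l_c+1}-n_{h_c}).$$
*With $\tilde\alpha=s_{n_j-i+1}\cdots s_{n_j-m}$, the inner sum runs over the $w''\in S_n$ such that*
$$w\gamma_{\mathbf{hl}}\xrightarrow{\tilde\alpha}w''\quad\text{and}\quad \ell(w''\delta_{\mathbf{hl}})=\ell(w'')+m-\sum_c(n_{l_c}-n_{h_c-1}).$$

Two misprints in the arXiv version of [C-F] are corrected here. The last condition is printed there with $-m$, which asks the length to drop by more than the number of letters in $\delta_{\mathbf{hl}}$. Also, the subscripts $l_c-1$ in its $q_{\mathbf{hl}}$ should be $l_c+1$. Remark 3.2(iii) and Theorem 3.1′ of that paper confirm both readings.

For the second formula, take variables $\sigma^j_r$ of degree $r$, for $1\le j\le k+1$ and $1\le r\le n_j-n_{j-1}$. Put $\sigma^j=1+\sum_r\sigma_r^j$ and $\deg q_j=n_{j+1}-n_{j-1}$. Define
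$$G^0=1,\qquad G^1=\sigma^1,\qquad G^{j+1}=G^j\sigma^{j+1}-(-1)^{n_{j+1}-n_j}q_jG^{j-1},\tag{0.2}$$
and let $G^j_i$ be the part of $G^j$ of degree $i$. Let $\Lambda=(\Lambda_1,\dots,\Lambda_k)$ run over the sequences of partitions in which $\Lambda_j$ has at most $n_{j+1}-n_j$ parts, each at most $n_j$. The cup products $g_\Lambda=\prod_j\prod_{\lambda\in\Lambda_j}c_\lambda(Q_j)$ form a basis of $H^*(F)$, because $F$ is a tower of Grassmann bundles. Write $[\Omega_w]=\sum_\Lambda a_\Lambda(w)g_\Lambda$, and set
$$G_\Lambda=\prod_j\prod_{\lambda\in\Lambda_j}G^j_\lambda,\qquad P^q_w=\sum_\Lambda a_\Lambda(w)G_\Lambda .$$
We evaluate polynomials in $QH^*(F)$ by sending $\sigma^j_r$ to $c_r(L_j)$, where $L_j=\ker(Q_j\to Q_{j-1})$, $Q_0=0$ and $Q_{k+1}=V\otimes\mathcal O_F$.

**Quantum Giambelli formula.** *For every $w\in S$, the polynomial $P^q_w$ evaluates to $[\Omega_w]$ in $QH^*(F)$.*

The proofs in [C-F] use degenerations to the boundary of hyperquot schemes, and Chen's proof of the Giambelli formula [Ch] also uses these schemes. For complete flags, Postnikov [P] derives the Pieri formula combinatorially from the quantum Monk formula. There are equivariant and $K$-theoretic extensions [HL], [Sa], [FGLX]. They reach partial flags from complete flags, through the Peterson–Woodward comparison theorem or Kato's homomorphism.

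The most elementary earlier proof we know, and the closest to ours, is Buch's [Bu2]. We take from him the *kernel* of a rational curve, introduced in [Bu1], and its use in a dimension count to exclude most degrees. In the remaining degrees he constructs the curve through three given Schubert varieties and proves it unique. This involves the combinatorics of Pieri chains, bases adapted to such chains, and spans as well as kernels [Bu2, §§4–6].

We remove that construction. Together with the kernel $K$ we record two points $U,W$ of the curve, and a linear form $\eta$ expressing the special Schubert condition at the third point. These data vary in an irreducible variety, so by Kleiman's theorem only its general point matters. There a curve is the same thing as an isomorphism $U/K\to W/K$ of chains of linear maps that preserves $\eta$. Exactly one exists, because such chains have an open orbit with trivial stabilizer. The two arbitrary Schubert varieties enter only through their codimensions, and no combinatorics of permutations is involved.

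The outcome is a push-pull formula, Theorem 3.1, of the kind known for Grassmannians from [BKT] and [BM]. Sections 1 and 2 collect standard material. Section 3 states Theorem 3.1 and deduces both formulas and the presentation of the ring. Section 4 proves the theorem.

## 1. The Classical Cohomology Ring

### 1.1 Schubert classes

Put $E=V^*$. For a sequence $0=b_0\le b_1\le\dots\le b_{k+1}=n$, let $F(b)$ be the variety of flags $K_1\subset\dots\subset K_k$ in $E$ with $\dim K_a=b_a$. We set $K_0=0$ and $K_{k+1}=E$, and denote tautological bundles by the same letters as their fibres. We regard $F$ as the variety of flags $U$ with $\dim U_a=n_a$, so that $Q_a=U_a^*$. Degrees of classes are complex codimensions.

The following facts are classical ([BGG], [D], [LS], [So]). The Schubert basis of $H^*(F(b))$ is indexed by the set $S(b)$ of permutations that increase on each *block* $(b_{a-1},b_a]$. Pull-back to the complete flag variety $\mathrm{Fl}$ is injective and preserves the labels of Schubert classes. The Pieri formula reads
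$$c_i(K_j^*)\cdot[\Omega_u]=\sum_{u\xrightarrow{\alpha}u'}[\Omega_{u'}],\qquad \alpha=s_{b_j-i+1}\cdots s_{b_j}.\tag{1.1}$$
On $H^*(\mathrm{Fl})$, let $\partial_r$ be push-forward followed by pull-back along the $\mathbb P^1$-bundle that forgets the $r$-dimensional subspace. It sends $[\Omega_w]$ to $[\Omega_{ws_r}]$ if $\ell(ws_r)<\ell(w)$, and to $0$ otherwise.

Finally, Borel's theorem [Bor] presents $H^*(F)$ as the quotient of $\mathbb Z[\sigma]$ by the polynomials $G^{k+1}_1,\dots,G^{k+1}_n$ taken at $q=0$.

### 1.2 Correspondences

Choose a basis of $E$, and let $S_n$ act by permuting it. We need the following standard consequence of the Bott–Samelson construction.

**Lemma 1.1.** *Let $I\subset F(b)\times F(b')$ be a $GL(E)$-stable closed subvariety with projections $f,f'$, and let the fibres of $f'$ be irreducible of dimension $N$. Let $o,o'$ be the standard flags. Suppose that $\ell(\tau)=N$, $\tau^{-1}\in S(b)$ and $(\tau^{-1}o,o')\in I$. Then $f'_*f^*[\Omega_w]$ equals $[\Omega_{w\tau}]$ if $\ell(w\tau)=\ell(w)-N$, and $0$ otherwise.*

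*Proof.* The fibre over $o'$ is stable under the upper triangular group $B$. It therefore contains the $N$-dimensional cell $B\tau^{-1}o$, and is its closure.

Take a reduced word $\tau=s_{r_1}\cdots s_{r_N}$. Let $\Gamma$ be the variety of sequences $(E^0,\dots,E^N)$ of complete flags in which $E^{t-1}$ and $E^t$ agree outside dimension $r_t$. The sequences with $E^N$ standard form the Bott–Samelson resolution of $\overline{B\tau^{-1}o}$. By equivariance, the two ends of a sequence define a birational map $\Gamma\to I\times_{F(b')}\mathrm{Fl}$. Hence, in $H^*(\mathrm{Fl})$, the operator $f'_*f^*$ is pull-back from $E^0$ followed by push-forward to $E^N$. This is $\partial_{r_N}\cdots\partial_{r_1}$. $\square$

## 2. The Small Quantum Cohomology Ring

A *multidegree* is a sequence $d=(d_1,\dots,d_k)$ of nonnegative integers. We put $d_0=d_{k+1}=0$ and
$$|d|=\deg q^d=\sum_a d_a(n_{a+1}-n_{a-1}).$$
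A map $\mu:\mathbb P^1\to F$ of multidegree $d$ is a flag of subbundles $\mathcal S_1\subset\dots\subset\mathcal S_k\subset E\otimes\mathcal O_{\mathbb P^1}$, where $\mathcal S_a$ has rank $n_a$ and degree $-d_a$.

Consider three Schubert classes whose degrees add up to $\dim F+|d|$. Their Gromov–Witten invariant $\langle\cdot,\cdot,\cdot\rangle_d$ counts the maps of multidegree $d$ that send three fixed points of $\mathbb P^1$ into general translates of the three Schubert varieties. It is zero for other degrees, and is extended trilinearly. The product on $QH^*(F)=H^*(F)\otimes\mathbb Z[q]$ is defined by
$$\int_F(x*y)\cdot z=\sum_d q^d\langle x,y,z\rangle_d .$$
It is graded, commutative and associative, with unit $1$ (see [FP]). We use associativity only in §3.3.

## 3. Quantum Schubert Calculus

### 3.1 A push-pull formula

Call a multidegree $d$ *admissible* if the sequence $b_a=n_a-d_a$, $0\le a\le k+1$, is weakly increasing. In that case put $F_d=F(b)$ and consider
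$$F\xleftarrow{\ \pi\ }I_d=\{(U,K): K_a\subset U_a\text{ for all }a\}\xrightarrow{\ p\ }F_d .$$
Both maps are towers of Grassmann bundles. For $p$, choose $U_k,\dots,U_1$ in turn, with $K_a\subset U_a\subset U_{a+1}$. For $\pi$, choose $K_1,\dots,K_k$ in turn, with $K_{a-1}\subset K_a\subset U_a$. The relative dimensions are
$$\dim p=\sum_a d_a(n_{a+1}-n_a),\qquad \dim\pi=\sum_a d_a(b_a-b_{a-1}).\tag{3.1}$$

Fix $j$. We say that $d$ is a *Pieri degree* if $d_a-d_{a-1}$ lies in $\{0,1\}$ for $1\le a\le j$, and in $\{0,-1\}$ for $j<a\le k+1$. Pieri degrees are admissible. They correspond bijectively to the collections (0.1), including the empty one, by
$$d_a=\#\{c: h_c\le a\le l_c\}.$$
Under this correspondence $m=d_j$ and $q^d=q_{\mathbf{hl}}$. In particular $d_j\geq 1$ if $d\ne0$.

**Theorem 3.1.** *For $1\le j\le k$, $0\le i\le n_j$ and $x\in H^*(F)$,*
$$c_i(Q_j)*x=\sum_d q^d\,\pi_*p^*\bigl(c_{i-d_j}(K_j^*)\cdot p_*\pi^*x\bigr),$$
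*where $d$ runs over the Pieri degrees.*

The proof is given in Section 4.

### 3.2 The Quantum Pieri formula

**Lemma 3.2.** *Let $d$ be a Pieri degree. The words defining $\gamma_{\mathbf{hl}}$ and $\delta_{\mathbf{hl}}$ are reduced. Lemma 1.1 applies to $p_*\pi^*$ with $\tau=\gamma_{\mathbf{hl}}$, and to $\pi_*p^*$ with $\tau=\delta_{\mathbf{hl}}$.*

*Proof.* Start from $12\dots n$ in one-line notation and multiply on the right by the factors in turn.

The factor $\gamma_{h_c,l_c}$ moves the entry in position $n_{h_c}$ to position $n_{l_c+1}$. The earlier factors only rearranged positions in $(n_{h_c},n_{l_c+1}]$. So it carries the entry $n_{h_c}$ to the right across the entries of the blocks $(n_a,n_{a+1}]$ with $h_c\le a\le l_c$. Every letter creates an inversion between different blocks. Hence the word is reduced and $\gamma_{\mathbf{hl}}^{-1}\in S$. An entry of $(n_a,n_{a+1}]$ is crossed exactly $d_a$ times. Thus $\ell(\gamma_{\mathbf{hl}})=\dim p$, and all entries $>n_a$ end in positions $>b_a$. This is the required incidence of flags.

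The factor $\delta_{h_c,l_c}$ moves the entry in position $n_{l_c}$ to position $n_{h_c-1}+1$. Each of the $c-1$ earlier factors shifted the entries now in this range one step to the right. Since $d_{h_c-1}=c-1$ and $d_{l_c}=c$, it carries the entry $b_{l_c}+1$ to the left across the entries of the blocks $(b_{a-1},b_a]$ with $h_c\le a\le l_c$. As before, the word is reduced and $\delta_{\mathbf{hl}}^{-1}\in S(b)$. An entry of $(b_{a-1},b_a]$ is crossed exactly $d_a$ times. Thus $\ell(\delta_{\mathbf{hl}})=\dim\pi$, and all entries $\le b_a$ end in positions $\le n_a$, as required. $\square$

*Proof of the Quantum Pieri formula.* Take $x=[\Omega_w]$ in Theorem 3.1. The term $d=0$ is the cup product, and the terms with $m=d_j>i$ vanish. In each remaining term, evaluate $p_*\pi^*$ by Lemma 3.2, multiply by $c_{i-m}(K_j^*)$ using (1.1) with $b_j=n_j-m$, and evaluate $\pi_*p^*$ by Lemma 3.2. Counting letters gives
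$$\ell(\gamma_{\mathbf{hl}})=\sum_c(n_{l_c+1}-n_{h_c}),\qquad \ell(\delta_{\mathbf{hl}})=\sum_c(n_{l_c}-n_{h_c-1})-m,$$
so these three steps produce exactly the three conditions in the statement. $\square$

### 3.3 The Quantum Giambelli formula

As in [C-F] and [Bu2], we find the quantum correction to the Whitney formula and show that the monomials $g_\Lambda$ have none. With Theorem 3.1, both come down to the fact that $p_*$ kills classes of degree less than $\dim p$.

**Lemma 3.3.** *For $1\le j\le k$, the total Chern classes satisfy*
$$c(Q_j)*c(L_{j+1})=c(Q_{j+1})+(-1)^{n_{j+1}-n_j}q_j\,c(Q_{j-1}).$$

*Proof.* Sum Theorem 3.1 over $i$, with $x=c(L_{j+1})$. The term $d=0$ is $c(Q_{j+1})$. The components of $x$ have degree at most $r=n_{j+1}-n_j$, so by (3.1) the only other term is the one with $q^d=q_j$.

For this $d$, the map $p$ is the $\mathbb P^r$-bundle of lines in $U_{j+1}/K_j$, with universal quotient $L_{j+1}^*$. Hence $p_*\pi^*x=(-1)^r$. The map $\pi$ is the bundle of hyperplanes $K_j/U_{j-1}$ in $U_j/U_{j-1}$. Hence
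$$\pi_*c(K_j^*)=c(Q_{j-1})\cdot\pi_*c\bigl((K_j/U_{j-1})^*\bigr)=c(Q_{j-1}).\qquad\square$$

**Lemma 3.4.** *Let $x$ be a cup product of Chern classes of $Q_1,\dots,Q_k$, with $r_a\le n_{a+1}-n_a$ factors coming from $Q_a$. If $r_j<n_{j+1}-n_j$, then $c_i(Q_j)*x=c_i(Q_j)\cdot x$.*

*Proof* (compare the estimate in [C-F, Lemma 6.6]). Let $d\ne0$ be a Pieri degree. On $I_d$ we have $c(Q_a)=c(K_a^*)\,c((U_a/K_a)^*)$, and $U_a/K_a$ has rank $d_a$. So $\pi^*x$ is a sum of terms $p^*y\cdot z$ with $\deg z\le\sum_a r_ad_a$. This bound is less than $\dim p$, because $d_j\ge1$. Therefore $p_*\pi^*x=0$. $\square$

*Proof of the Quantum Giambelli formula.* By Lemma 3.3, (0.2) and induction, $G^j$ evaluates to $c(Q_j)$ for $0\le j\le k+1$. Thus $G^j_i$ evaluates to $c_i(Q_j)$. Applying Lemma 3.4 one factor at a time, we see that $G_\Lambda$ evaluates to $g_\Lambda$. Hence $P_w^q$ evaluates to $\sum_\Lambda a_\Lambda(w)g_\Lambda=[\Omega_w]$. $\square$

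**Corollary 3.5** ([AS], [Kim]). $QH^*(F)\cong\mathbb Z[\sigma,q]/(G_1^{k+1},\dots,G_n^{k+1})$.

*Proof* (as in [ST]). The relations hold because $Q_{k+1}$ is trivial. By Borel's theorem and induction on the degree, the $P^q_w$ span the quotient over $\mathbb Z[q]$. They map to a basis of $QH^*(F)$. $\square$

The orthogonality theorem of [C-F] also follows. The coefficient of the point class in $P^q_wP^q_v$ is
$$\sum_dq^d\langle[\Omega_w],[\Omega_v],1\rangle_d=\int_F[\Omega_w]\cdot[\Omega_v].$$

## 4. GW-invariants via Kernels

Fix $i$ and $j$ as in Theorem 3.1, and a subspace $A\subset V=E^*$ of dimension $n_j-i+1$. The special Schubert variety representing $c_i(Q_j)$ is
$$\Omega_{\alpha_{i,j}}=\{U\in F:\ \eta(U_j)=0\text{ for some }[\eta]\in\mathbb P(A)\},$$
where $\mathbb P(A)$ is the space of lines in $A$.

### 4.1 The kernel of a map

Let $\mu=(\mathcal S_a)$ have multidegree $d$. Its *kernel* is the flag of subspaces $K_a=H^0(\mathcal S_a)\subset E$. Each $K_a$ lies in every fibre of $\mathcal S_a$.

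As a subbundle of a trivial bundle on $\mathbb P^1$, the bundle $\mathcal S_a$ is a sum of line bundles of degree $\le0$. Let $e_a$ be the number of nontrivial summands. Then $e_a\le d_a$ and $\dim K_a=n_a-e_a$, so $e$ is admissible and $K\in F_e$. If $e=d$, then
$$\mathcal S_a/K_a\cong\mathcal O(-1)^{\oplus d_a}\quad\text{for all }a.\tag{4.1}$$
These observations are Buch's ([Bu1], [Bu2, §5]).

### 4.2 A dimension count

For a multidegree $e$, put
$$\Delta(e)=\sum_a e_a^2-\sum_a e_{a-1}e_a-e_j=\sum_{a=1}^{j}\binom{e_a-e_{a-1}}2+\sum_{a=j+1}^{k+1}\binom{e_{a-1}-e_a}2 .$$
For an integer $t$, the number $\binom t2=t(t-1)/2$ is nonnegative, and it vanishes only for $t=0,1$. So $\Delta(e)\ge0$, *with equality exactly for Pieri degrees*. This inequality also appears in [C-F] and, with a short proof by Fomin, in [Bu2].

For admissible $e$, define
$$Z_e=\{([\eta],K,U,W)\in\mathbb P(A)\times F_e\times F\times F:\ \eta(K_j)=0,\ \ K_a\subset U_a\cap W_a\text{ for all }a\},$$
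and let $\psi:Z_e\to F\times F$ be the projection to $(U,W)$.

**Lemma 4.1.** *The variety $Z_e$ is smooth, projective and irreducible, of dimension $\dim F+|e|-i-\Delta(e)$. For $x,y\in H^*(F)$,*
$$\int_{Z_e}\psi^*(x\times y)=\int_{F_e}c_{i-e_j}(K_j^*)\cdot p_*\pi^*x\cdot p_*\pi^*y.\tag{4.2}$$

*Proof.* Let $Y\subset\mathbb P(A)\times F_e$ be the locus $\eta(K_j)=0$. It is a tower of Grassmann bundles over $\mathbb P(A)$: choose $K_j\subset\ker\eta$ first. Since $Z_e=Y\times_{F_e}I_e\times_{F_e}I_e$, the same holds for $Z_e$.

The locus $Y$ is cut out transversally by a section of $K_j^*\otimes\mathcal O(1)$, a bundle of rank $n_j-e_j$. So $\dim Y=\dim F_e+e_j-i$. Using $\dim F_e+\dim p=\dim F+\dim\pi$ and (3.1), we get
$$\dim Z_e=\dim F+\dim\pi+\dim p+e_j-i=\dim F+|e|-i-\Delta(e).$$
Moreover $[Y]=\sum_r c_r(K_j^*)\,c_1(\mathcal O(1))^{n_j-e_j-r}$, and $\dim\mathbb P(A)=n_j-i$. So $[Y]$ pushes forward to $c_{i-e_j}(K_j^*)$ on $F_e$. Base change and the projection formula give (4.2). $\square$

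### 4.3 Recovering the map

A *marked map* is a pair $(\mu,[\eta])$, where $[\eta]\in\mathbb P(A)$ and $\eta$ vanishes on the fibre $\mathcal S_j(1:1)$. If $\mu$ has kernel $K\in F_e$, the marked map determines the point
$$\bigl([\eta],\,K,\,\mu(1:0),\,\mu(0:1)\bigr)\in Z_e .$$

**Lemma 4.2.** *Let $d$ be a Pieri degree. There is a dense open subset $Z^\circ\subset Z_d$, each point of which comes from exactly one marked map of multidegree $d$.*

*Proof.* By a *chain* we mean a sequence of linear maps $N_1\to\dots\to N_k$ with $\dim N_a=d_a$, together with a linear form on $N_j$. A point of $Z_d$ gives two chains $U/K=(U_a/K_a)$ and $W/K=(W_a/K_a)$, both with the form induced by $\eta$.

*Step 1: maps are isomorphisms of chains.* Consider a point of $Z_d$ with $U_a\cap W_a=K_a$ for all $a$. If it comes from a map of multidegree $d$, then by (4.1) the embedding of $\mathcal S_a/K_a$ in $(E/K_a)\otimes\mathcal O$ is linear in the coordinates $(s:t)$. Hence
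$$\mathcal S_a(s:t)/K_a=\{su-t\varphi_a(u):\ u\in U_a/K_a\}\tag{4.3}$$
for an isomorphism $\varphi_a:U_a/K_a\to W_a/K_a$.

The sum $U_a/K_a+W_a/K_a$ is direct. So $\varphi_a$ is unique, and conversely every isomorphism $\varphi_a$ defines by (4.3) a subbundle of degree $-d_a$ with $H^0(\mathcal S_a)=K_a$. Comparing components in these direct sums, we see that the $\mathcal S_a$ are nested exactly when the $\varphi_a$ commute with the maps of the chains. Finally, $\eta$ vanishes on $\mathcal S_j(1:1)$ exactly when $\eta\varphi_j=\eta$. Thus the marked maps giving our point correspond bijectively to the isomorphisms of chains $U/K\to W/K$.

*Step 2: the general chain.* Let $\mathbf h,\mathbf l$ correspond to $d$. Define a chain $N$ as follows. The space $N_a$ has basis $z_1,\dots,z_{d_a}$. The map $N_a\to N_{a+1}$ sends $z_c$ to $z_c$ if $c\le d_{a+1}$, and to $0$ otherwise. The form takes the value $1$ on every $z_c$.

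The maps are injective up to $N_j$ and surjective afterwards, so an automorphism of $N$ is determined by its action on $N_j$. There it preserves $\langle z_1,\dots,z_c\rangle$, the image of $N_{h_c}$. It also preserves $\langle z_c,\dots,z_m\rangle$, the kernel of the map to $N_{l_c+1}$, where $N_{k+1}=0$. So it is diagonal. Since it preserves the form, it is the identity.

The chains on fixed vector spaces form an affine space of dimension $\sum d_{a-1}d_a+d_j$. The group $\prod GL(d_a)$ acts on it and has dimension $\sum d_a^2$. These dimensions are equal, because $\Delta(d)=0$. As $N$ has trivial stabilizer, its orbit is open.

Let $Z^\circ$ be the locus where $U_a\cap W_a=K_a$ for all $a$ and $U/K\cong N\cong W/K$. It is open, as one sees by trivializing the tautological bundles locally. At each of its points there is exactly one isomorphism $U/K\to W/K$. Since $Z_d$ is irreducible, it remains to exhibit one such point.

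*Step 3: a point of $Z^\circ$.* Write $b_a=n_a-d_a$. As $b_j<b_{j+1}$, we can choose $\eta$ and $K$ with $\eta(K_j)=0$ and $\eta(K_{j+1})\ne0$. For each $c$ we have $b_{l_c+1}-b_{l_c}\ge2$ and $l_c\geq j$. So two general vectors $u_c,u_c'\in K_{l_c+1}$ are independent modulo $K_{l_c}$, and can be scaled so that $\eta(u_c)=\eta(u'_c)=1$. Set
$$U_a=K_a+\langle u_1,\dots,u_{d_a}\rangle,\qquad W_a=K_a+\langle u'_1,\dots,u'_{d_a}\rangle .$$
The indices $l_c$ with $c\le d_a$ are distinct and at least $a$, so these $2d_a$ vectors are independent modulo $K_a$. If $d_{a+1}<d_a=c$, then $a=l_c$ and $u_c,u'_c\in K_{a+1}$. Hence $U$ and $W$ are flags in $F$ with $U_a\cap W_a=K_a$, and both chains are copies of $N$. $\square$

### 4.4 Proof of Theorem 3.1

By Poincaré duality and the projection formula, we must show that $\langle c_i(Q_j),x,y\rangle_d$ vanishes unless $d$ is a Pieri degree, and that it then equals (4.2) with $e=d$. We may assume that $x$ and $y$ are Schubert classes whose degrees add up to
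$$r=\dim F+|d|-i,$$
since otherwise both numbers are zero.

Let $X\subset F\times F$ be a general $GL(E)\times GL(E)$-translate of the product of the two Schubert varieties. It has codimension $r$. Translating all three varieties simultaneously does not change the count of maps, so we may leave $\Omega_{\alpha_{i,j}}$ fixed. Let $M$ be the set of marked maps of multidegree $d$ with $(\mu(1:0),\mu(0:1))\in X$. The possible markings of a given map form a projective space. So if $M$ is finite, its cardinality is $\langle c_i(Q_j),x,y\rangle_d$.

We use Kleiman's theorem [Kl] in the following form. Let $Z$ be a variety with a morphism to $F\times F$, fixed before $X$ is chosen. The preimage of $X$ in $Z$ is empty if $\dim Z<r$, and is finite and reduced if $\dim Z=r$.

By §4.1, each element of $M$ gives a point of $\psi^{-1}(X)\subset Z_e$ for one of the finitely many admissible $e\le d$. By Lemma 4.1,
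$$\dim Z_e=r-|d-e|-\Delta(e).$$
So such a point can exist only if $e=d$ and $d$ is a Pieri degree. This proves the vanishing.

Now let $d$ be a Pieri degree. Then $\psi^{-1}(X)\subset Z_d$ is finite and reduced. It lies in $Z^\circ$, because $\dim(Z_d\setminus Z^\circ)<r$. By Lemma 4.2 it is in bijection with $M$. Therefore
$$\langle c_i(Q_j),x,y\rangle_d=\#\,\psi^{-1}(X)=\int_{Z_d}\psi^*(x\times y),$$
which is (4.2). $\square$

## References

Numbered references to [C-F] and [Bu2] follow the arXiv versions.

[AS] A. Astashkevich and V. Sadov, *Quantum cohomology of partial flag manifolds $F_{n_1,\dots,n_k}$*, Comm. Math. Phys. **170** (1995), 503–528.

[BGG] I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, *Schubert cells and cohomology of the spaces $G/P$*, Russian Math. Surveys **28** (1973), 1–26.

[Be] A. Bertram, *Quantum Schubert calculus*, Adv. Math. **128** (1997), 289–305.

[Bor] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. **57** (1953), 115–207.

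[Bu1] A. S. Buch, *Quantum cohomology of Grassmannians*, Compositio Math. **137** (2003), 227–235.

[Bu2] A. S. Buch, *Quantum cohomology of partial flag manifolds*, Trans. Amer. Math. Soc. **357** (2005), 443–458; arXiv:math/0303245.

[BKT] A. S. Buch, A. Kresch and H. Tamvakis, *Gromov–Witten invariants on Grassmannians*, J. Amer. Math. Soc. **16** (2003), 901–915.

[BM] A. S. Buch and L. C. Mihalcea, *Quantum $K$-theory of Grassmannians*, Duke Math. J. **156** (2011), 501–538.

[Ch] L. Chen, *Quantum cohomology of flag manifolds*, Adv. Math. **174** (2003), 1–34.

[C-F] I. Ciocan-Fontanine, *On quantum cohomology rings of partial flag varieties*, Duke Math. J. **98** (1999), 485–524; arXiv:math/9710213.

[D] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. École Norm. Sup. **7** (1974), 53–88.

[FGLX] N. J. Y. Fan, P. L. Guo, C. Li and R. Xiong, *Schubert calculus in the eye of the storm*, arXiv:2611.25956.

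[FGP] S. Fomin, S. Gelfand and A. Postnikov, *Quantum Schubert polynomials*, J. Amer. Math. Soc. **10** (1997), 565–596.

[FP] W. Fulton and R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. **62**, Part 2 (1997), 45–96.

[HL] Y. Huang and C. Li, *On equivariant quantum Schubert calculus for $G/P$*, arXiv:1506.00872.

[Kim] B. Kim, *Quantum cohomology of partial flag manifolds and a residue formula for their intersection pairings*, Internat. Math. Res. Notices (1995), no. 1; *On equivariant quantum cohomology*, ibid. (1996), no. 17.

[Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. **28** (1974), 287–297.

[LS] A. Lascoux and M.-P. Schützenberger, *Polynômes de Schubert*, C. R. Acad. Sci. Paris **294** (1982), 447–450.

[P] A. Postnikov, *On a quantum version of Pieri's formula*, in *Advances in Geometry*, Birkhäuser, 1999, 371–383.

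[Sa] M. J. Samuel, *Triple quantum Schubert calculus*, arXiv:2610.31533.

[ST] B. Siebert and G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, Asian J. Math. **1** (1997), 679–695.

[So] F. Sottile, *Pieri's formula for flag manifolds and Schubert polynomials*, Ann. Inst. Fourier **46** (1996), 89–110.
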